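\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Finitely generated valuations]{Finitely generated valuations and complete intersection branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we show that every real valuation centered at a smooth point over an algebraically closed field is a limit of divisorial valuations with finitely generated graded rings. It is also a limit of valuations of maximal rational rank with finitely generated value semigroups. The graded rings can be taken to be Gorenstein, but from dimension three on they cannot always be taken to be complete intersections. The proof rests on an approximation of arcs by irreducible complete intersection curve germs, obtained in characteristic zero by formal patching.
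\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k$ be an algebraically closed field, and let $(R,\fm)$ be a regular local $k$-algebra of dimension $n\ge2$ with residue field $k$. Examples are the local ring of a variety at a smooth closed point and the ring of holomorphic germs at the origin of $\mathbb C^n$. By a valuation on $R$ we mean a map $\nu\colon R\setminus\{0\}\to\mathbb R_{\ge0}$ such that
$$\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\ge\min\{\nu(f),\nu(g)\},\qquad \nu(f)>0\iff f\in\fm,$$
with the convention $\nu(0)=+\infty$. The set $\Val_R$ of valuations carries the topology of pointwise convergence. The ideals $\{\nu\ge\lambda\}$ are the valuation ideals of $\nu$, and the graded ring of $\nu$ is
$$\gr_\nu R:=\bigoplus_{\lambda\ge0}\{\nu\ge\lambda\}/\{\nu>\lambda\}.$$
We call $\nu$ \emph{finitely generated} if $\gr_\nu R$ is a finitely generated $k$-algebra. We call $\nu$ \emph{divisorial} if its value group is cyclic and its residue field has transcendence degree $n-1$ over $k$, and \emph{rational} if its residue field is $k$.

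A finitely generated valuation degenerates $R$ to a graded domain of finite type. Such degenerations are basic in Teissier's approach to local uniformization \cite{Te03,Te14}, in the theory of Khovanskii bases \cite{KM19}, and in the stability theory of singularities \cite{XZ25}.

The divisorial valuations are dense in $\Val_R$ (see e.g.\ \cite{JM12} in characteristic zero). For $n=2$ all of them are finitely generated \cite{Go75}, and Spivakovsky's generating sequences \cite{Sp90} show that their graded rings are complete intersections. For $n=3$, Cossart-Galindo-Piltant \cite{CGP00} gave a divisorial valuation which is not finitely generated (see also \cite{Ku03}). This leads to the following problem.

\begin{Question}\label{Q}
Is every valuation on $R$ a limit of finitely generated valuations?
\end{Question}

The closest earlier work known to us is Teissier's program of approximating the semigroup of a rational valuation by finitely generated semigroups \cite{Te14}. That program also concerns singular rings and valuations of higher rank, but its approximating objects are \emph{semivaluations}, that is, valuations on quotients of $R$. Teissier points out this difference in \cite{PP26}. To our knowledge, Question \ref{Q} has not been answered in the literature for $n\ge3$.

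In this article, we answer Question \ref{Q} affirmatively in every dimension and every characteristic.

\subsection{Denseness of the finitely generated valuations}

A numerical semigroup is a submonoid $\Sigma\subset\mathbb Z_{\ge0}$ with finite complement. It is symmetric exactly when $k[\Sigma]$ is Gorenstein \cite{Kunz}.

\begin{Theorem}\label{thm:main}
Each of the following sets is dense in $\Val_R$:

$(1)$ the set of finitely generated divisorial valuations;

$(2)$ the set of rational valuations $w$ of rational rank $n$ whose semigroup $w(R\setminus\{0\})$ is finitely generated.

In both cases, the approximating valuations $w$ can be chosen so that
$$\gr_wR\cong k[\Sigma][T_1,\ldots,T_{n-1}]$$
for a symmetric numerical semigroup $\Sigma$ depending on $w$.
\end{Theorem}

An ideal is \emph{one-fibered} if it has exactly one Rees valuation. Cutkosky \cite{Cu89} found a normal surface singularity with no one-fibered ideal of finite colength (see also \cite{Sw11}). At a smooth point such ideals are abundant.

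\begin{Corollary}\label{cor:rees}
Let $Y\to\Spec R$ be a proper birational morphism with $Y$ integral, and let $y\in Y$ be a closed point. Then there is a one-fibered $\fm$-primary ideal of $R$ whose Rees valuation has center $y$.
\end{Corollary}

The next corollary shows that finite generation puts no restriction on an initial segment of the sequence of valuation ideals.

\begin{Corollary}\label{cor:ideals}
Let $\nu\in\Val_R$ be rational, with valuation ideals $R=\fa_0\supsetneq\fa_1\supsetneq\cdots$. For every $l$, there is a valuation of each of the two types in Theorem \ref{thm:main} whose sequence of valuation ideals begins with $\fa_0,\ldots,\fa_l$.
\end{Corollary}

The two-dimensional description of the graded rings does not extend, even on a dense set.

\begin{Remark}\label{r:sharp}
For $n\ge3$, the finitely generated valuations whose graded rings are complete intersections are not dense in $\Val_R$.
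\end{Remark}

\subsection{Approximation by complete intersection branches}

Write $A:=\widehat R=k[[x_1,\ldots,x_n]]$, and denote its maximal ideal again by $\fm$. Let $\mathcal V(A)$ be the space of semivaluations on $A$, with the topology of pointwise convergence. These are defined like valuations, except that the value $+\infty$ is allowed on nonzero elements, provided that $\min_i\nu(x_i)<+\infty$.

A \emph{branch} is a prime $\fp\subset A$ with $\dim A/\fp=1$. The normalization of $A/\fp$ gives a parametrization $\gamma\colon A\to k[[s]]$ and a semivaluation $\nu_\fp:=\ord_s\circ\gamma$. The branch is a \emph{complete intersection} if $\fp$ is generated by $n-1$ elements. Denote
$$\mathcal C(A):=\{\lambda\nu_\fp:\lambda>0,\ \fp\text{ is a complete intersection branch}\}.$$

\begin{Theorem}\label{thm:branch}
$\mathcal C(A)$ is dense in $\mathcal V(A)$.
\end{Theorem}

In positive characteristic, Theorem \ref{thm:branch} follows from a variant of the Frobenius argument of Cowsik-Nori \cite{CN78}. In characteristic zero, we descend through point blow-ups by the following proposition. Put $A':=k[[x_1,x_2/x_1,\ldots,x_n/x_1]]\supset A$.

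\begin{Proposition}\label{p:key}
Assume that $\operatorname{char}k=0$. Let $\fq\subset A'$ be a complete intersection branch with $x_1\notin\fq$. For every positive integer $M$, there exist a complete intersection branch $\fp\subset A$ and a positive integer $m$ such that
$$\min\Big\{\frac{\nu_\fp(f)}{m},M\Big\}=\min\{\nu_\fq(f),M\},\quad\forall f\in A.$$
\end{Proposition}

To prove it, we put the branch on one component of a reducible complete intersection surface. On each component we construct a meromorphic function whose zeros and poles lie on the double curves, except for one zero close to the branch. We then smooth the double curves to high order in such a way that these functions become a single regular function.

The last step uses formal patching (see \cite{HS99}). Gluing in coordinates in which the given data are monomials is a device familiar from admissible covers \cite{HM82} and from the plumbing of differentials \cite{BCGGM}. The work here is to construct the reducible surface and to keep the patched surface a complete intersection in $\Spec A$.

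\section{Preparations}

This section collects the lemmas on branches, line bundles and graphs that are needed later.

\subsection{Some results about branches}

The first lemma is a form of curve selection.

\begin{Lemma}\label{l:arcs}
The positive multiples of the $\nu_\fp$, where $\fp$ runs over all branches, are dense in $\mathcal V(A)$.
\end{Lemma}
\begin{proof}
Let $\nu\in\mathcal V(A)$ and $\bar A:=A/\{\nu=+\infty\}$. Let $f_1,\ldots,f_r\in\bar A$ be nonzero with $\nu(f_1)>0$, and take rational numbers $\alpha_i<\nu(f_i)/\nu(f_1)<\beta_i$. These inequalities say that finitely many Laurent monomials $y_j$ in the $f_i$ have positive value. So $\fm$ and the $y_j$ generate a maximal ideal of $\bar A[y_j]_j$, with residue field $k$. Let $T$ be the completion at this ideal.

The product $f_1\cdots f_r$ is a nonunit and a nonzerodivisor in $T$. A prime which is maximal among those not containing it has a one-dimensional quotient. Normalizing this quotient gives a local homomorphism $\gamma\colon\bar A\to k[[s]]$ with $\gamma(f_i)\ne0$ and
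$$\alpha_i<\frac{\ord\gamma(f_i)}{\ord\gamma(f_1)}<\beta_i.$$
On $A$, the function $\ord\circ\gamma$ is a multiple of some $\nu_\fp$, and it is infinite wherever $\nu$ is infinite. Rescaling it gives the required approximation.
\end{proof}

We use the following form of Hensel's lemma.

\begin{Lemma}[see {\cite[Ch.~III, \S4.5]{Bou}}]\label{l:hensel}
Let $(T,\mathfrak n)$ be a complete Noetherian local ring, and let $J\subset\mathfrak n$ be an ideal. Let $\Phi_1,\ldots,\Phi_l\in T[[X_1,\ldots,X_l]]$, let $\xi$ be an $l$-tuple of elements of $\mathfrak n$, and let $\delta$ be the Jacobian determinant of $\Phi$ at $\xi$. If all $\Phi_i(\xi)$ lie in $\delta^2J$, then $\Phi$ has a zero congruent to $\xi$ modulo $\delta J$.
\end{Lemma}

In the next three lemmas, $\fp=(g_1,\ldots,g_{n-1})$ is a complete intersection branch with parametrization $\gamma$ and semigroup $\Sigma:=\nu_\fp(A\setminus\fp)$. As $A/\fp$ is Gorenstein, $\Sigma$ is symmetric \cite{Kunz}. We assume that $d\gamma(x_1)/ds\ne0$. This holds after renumbering the variables, and in characteristic zero it only means that $x_1\notin\fp$.

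Put $a:=\nu_\fp(x_1)$. Choose $b_1,\ldots,b_a\in A$ whose values are the least elements of $\Sigma$ in the residue classes modulo $a$. By successive approximation, the $b_j$ generate $A/\fp$ as a $k[[x_1]]$-module. Hence they generate $A$ as a $k[[x_1,g_1,\ldots,g_{n-1}]]$-module.

\begin{Lemma}\label{l:tube}
For every $M\ge1$ and every large enough integer $e$, there is a local homomorphism $\psi\colon A\to k[[s,y_1,\ldots,y_{n-1}]]$ with
$$\psi(x_1)=\gamma(x_1),\qquad \psi(g_i)=s^ey_i,\qquad \psi\equiv\gamma \mod s^M(y_1,\ldots,y_{n-1}).$$
\end{Lemma}
\begin{proof}
The matrix $(\partial g_i/\partial x_j)_{j\ge2}$ presents the module of differentials of $A/\fp$ over $k[[x_1]]$. This module is torsion, since $k((s))$ is separable over $k((\gamma(x_1)))$. So the determinant of the matrix has a nonzero image $\delta\in k[[s]]$. For $e\ge M+2\ord\delta$, apply Lemma \ref{l:hensel} to
$$\Phi_i=g_i(\gamma(x_1),X_2,\ldots,X_n)-s^ey_i$$
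at $\xi=(\gamma(x_2),\ldots,\gamma(x_n))$, with $J=s^M(y_1,\ldots,y_{n-1})$.
\end{proof}

The following lemma passes from branches to valuations.

\begin{Lemma}\label{l:fg}
To every $\omega\in\mathbb R_{>0}^{n-1}$ one can attach a valuation $w_\omega$ on $A$ such that

$(1)$ $\gr_{w_\omega}A\cong k[\Sigma][T_1,\ldots,T_{n-1}]$, where $k[\Sigma]$ has its natural grading and $\deg T_i=e+\omega_i$ for an integer $e$ independent of $\omega$;

$(2)$ $w_\omega\to\nu_\fp$ as $\min_i\omega_i\to+\infty$;

$(3)$ if $\omega$ is integral, then $w_\omega$ is the only Rees valuation of some $\fm$-primary ideal.
\end{Lemma}
\begin{proof}
Take $\psi$ from Lemma \ref{l:tube} with $M>\max_j\nu_\fp(b_j)$. Let $w_\omega$ be the pull-back of the monomial valuation with weight $1$ for $s$ and $\omega_i$ for $y_i$. Every $f\in A$ is a convergent $k$-linear combination of the elements $b_jx_1^lg^\beta$, and
$$\psi(b_jx_1^lg^\beta)=(\text{unit})\cdot s^{\nu_\fp(b_j)+la}\prod_i(s^ey_i)^{\beta_i}.$$
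The monomials on the right are pairwise distinct, so initial forms cannot cancel. Hence $w_\omega(f)$ is the least weight of a term of $f$. In particular it is finite for $f\ne0$, and $\gr_{w_\omega}A$ is spanned by these monomials. This gives $(1)$. Statement $(2)$ follows from $\psi\equiv\gamma$ modulo $(y_1,\ldots,y_{n-1})$.

Let $\omega$ be integral. The ideal $I_j:=\{w_\omega\ge j\}$ is generated by the monomials of weight at least $j$ in the finitely many elements $x_1,b_i,g_i$. So $\bigoplus_{j\ge0}I_j$ is a finitely generated $A$-algebra, and there is $l\ge1$ with $I_l^{\,j}=I_{lj}$ for all $j$. Then $w_\omega$ is the only Rees valuation of $I_l$.
\end{proof}

We also need to replace a multiple of a branch by a nearby irreducible curve.

\begin{Lemma}\label{l:multiple}
Let $\cO:=A/(g_1,\ldots,g_{n-2})$, and let $m,M$ be positive integers. There is $z\in\cO$ such that $\cO/(z)$ is a one-dimensional domain whose order function $\nu'$ satisfies
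$$\nu'(x_1)=ma,\qquad \min\{\nu'/m,M\}=\min\{\nu_\fp,M\}.$$
\end{Lemma}
\begin{proof}
We may assume $M>\max_j\nu_\fp(b_j)$. Take $\psi$ from Lemma \ref{l:tube} with $e>M$. Setting $y_1=\cdots=y_{n-2}=0$ and $y:=y_{n-1}$, we get $\psi\colon\cO\to k[[s,y]]$. Write $me+1=\nu_\fp(b_j)+la$ with $l\ge1$, and put $z:=g_{n-1}^m-x_1^lb_j$. Then
$$\psi(z)=s^{me}(y^m-s\varepsilon)$$
with $\varepsilon$ a unit. As $k[[s,y]]/(y^m-s\varepsilon)=k[[y]]$, we obtain $\gamma'\colon\cO/(z)\to k[[y]]$, and $s$ has order $m$ in $y$. Both stated equalities hold for $\nu':=\ord_y\circ\gamma'$.

The values $ma$, $m\nu_\fp(b_i)$ and $\nu'(g_{n-1})=me+1$ generate $\mathbb Z$. So the image of $\gamma'$ has fraction field $k((y))$, and is free of rank $ma$ over $k[[x_1]]$. On the other hand, $\cO/(z,x_1)=\cO/(g_{n-1}^m,x_1)$ has length at most $ma$. Thus $\cO/(z)$ is generated by $ma$ elements over $k[[x_1]]$, and $\gamma'$ is injective.
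\end{proof}

\subsection{Line bundles on surfaces in the blow-up}\label{s:blowup}

Let $X\to\Spec A$ be the blow-up of $\fm$, with exceptional divisor $E=\mathbb P^{n-1}$ and $\cO_X(1)=\cO_X(-E)$. All closed points of $X$ lie on $E$. An element $h\in A$ of order $j$ defines a section $\tilde h$ of $\cO_X(j)$, whose restriction to $E$ is the initial form $\bar h$.

Let $P\in E$ be a closed point. A quotient of $\widehat\cO_{X,P}$ which has finite length modulo the equation of $E$ is finite over $A$. By Nakayama's lemma, its spectrum is a closed subscheme of $X$. In this way we regard formal curve germs at $P$ with no component in $E$ as closed subschemes of $X$.

\begin{Lemma}\label{l:pic}
Assume that $\operatorname{char}k=0$. Let $S\subset X$ be a closed subscheme such that $C:=S\cap E$ is a Cartier divisor on $S$ and an integral curve of arithmetic genus $p_a$. Let $U\subset C$ be a dense open set of smooth points. Let $\lambda_1,\ldots,\lambda_r$ be nonzero integers with $r\ge4p_a+2$, and let $\mathcal M$ be a line bundle on $S$ with $\deg\mathcal M|_C=\sum_j\lambda_j$.

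Then there are distinct points $P_j\in U$ and effective Cartier divisors $Y_j$ on $S$ with $Y_j|_C=P_j$ and $\cO_S(\sum_j\lambda_jY_j)\cong\mathcal M$.
\end{Lemma}
\begin{proof}
If $D$ is a sum of at least $2p_a-1$ distinct smooth points of $C$ and $i\ge0$, then $H^1(C,\cO_C(i)(D))=0$. Hence the coboundary map
\begin{equation}\label{eq:cob}
H^0\big(D,\cO_C(i)(D)|_D\big)\longrightarrow H^1(C,\cO_C(i))
\end{equation}
is surjective.

Firstly, we choose the points. Consider
$$\theta\colon U^r\to\Pic^{\sum\lambda_j}(C),\qquad (P_j)\mapsto\cO_C\Big(\sum\lambda_jP_j\Big).$$
The target is a torsor under a smooth connected group of dimension $p_a$. Up to the nonzero factors $\lambda_j$, the differential of $\theta$ with respect to a set of distinct points is the map \eqref{eq:cob} for $i=0$.

Divide the indices into two groups of size at least $2p_a+1$. Let $\Omega\subset U^r$ be the open set where the points within each group are distinct. The two partial sums are smooth maps, so their images are dense open sets. Since any two dense open sets meet, $\theta|_\Omega$ is surjective. It is also smooth, so its fiber over $\mathcal M|_C$ is nonempty of pure dimension $r-p_a$. The restriction of $\theta$ to a diagonal $\{P_i=P_j\}\cap\Omega$ is still smooth, as one sees by moving the other points of the first group. So the fiber meets each diagonal in dimension at most $r-p_a-1$, and it contains a tuple $(P_j)$ of distinct points.

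Next, we choose the divisors. Write $\widehat\cO_{S,P_j}=k[[t_j,u_j]]$, where $t_j$ defines $C$. Put $Y_j:=\{u_j=0\}$ and $\mathcal L:=\cO_S(\sum\lambda_jY_j)\otimes\mathcal M^{-1}$. Suppose that $\mathcal L$ is trivial on the subscheme $iC$, as it is for $i=1$. Consider the exact sequence
$$H^1(C,\cO_C(i))\to\Pic((i+1)C)\to\Pic(iC).$$
Replace $u_j$ by $u_j+\beta_jt_j^i$ with $\beta_j\in k$. Modulo $t_j^{i+1}$, this multiplies the equation of $\lambda_jY_j$ by $1+\lambda_j\beta_jt_j^i/u_j$. So, up to sign, it changes $\mathcal L|_{(i+1)C}$ by the image under \eqref{eq:cob} of the principal parts $\lambda_j\beta_jt_j^i/u_j$. For suitable $\beta_j$, the new $\mathcal L$ is therefore trivial on $(i+1)C$.

The $u_j$ converge, and in the limit $\mathcal L$ is trivial on every $iC$. The modules $H^0(iC,\mathcal L)$ have finite length and map onto $H^0(C,\mathcal L)$. By the Mittag-Leffler condition and the theorem on formal functions, a nowhere vanishing section of $\mathcal L|_C$ extends to $S$. The extension vanishes at no closed point, so $\mathcal L$ is trivial.
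\end{proof}

\subsection{A lemma about weighted graphs}

We write $v\sim v'$ for adjacent vertices of a graph.

\begin{Lemma}\label{l:graph}
Consider a finite connected simple graph with a distinguished vertex $\mathbf 0$, positive rational weights $d_v$ on the vertices, and positive rational weights $\kappa_{vv'}=\kappa_{v'v}$ on the edges. Let $a,N$ be positive integers. Then there are integers $l_{vv'}=l_{v'v}\ge N$, $o_v>0$ and $m>0$ such that every
$$\mu_{vv'}:=\frac{o_{v'}-o_v}{l_{vv'}}\qquad(v\sim v')$$
is a nonzero even integer, and for every $v$
\begin{equation}\label{eq:balance}
d_vo_v=\sum_{v'\sim v}\kappa_{vv'}\mu_{vv'}+ma\,\delta_{v,\mathbf 0}.
\end{equation}
\end{Lemma}
\begin{proof}
Give each edge a number $\xi_{vv'}\ge0$. The linear system
$$d_vo_v+\sum_{v'\sim v}\xi_{vv'}\kappa_{vv'}(o_v-o_{v'})=a\,\delta_{v,\mathbf 0}$$
has a positive definite matrix. Its solution $o_v(\xi)$ is a rational function of $\xi$ over $\mathbb Q$. The equation at a vertex where $o_v$ is minimal shows that all $o_v\ge0$. If $o_v=0$, then $v\ne\mathbf 0$, and $o_{v'}=0$ whenever $\xi_{vv'}>0$. Hence $o_v>0$ if $v$ is joined to $\mathbf 0$ by edges with $\xi>0$.

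Given an edge, name its ends $v,v'$ so that some simple path from $\mathbf 0$ ends with the step from $v$ to $v'$. Let $\xi$ be $1$ on this path and $0$ elsewhere. Then $\kappa_{vv'}(o_v-o_{v'})=d_{v'}o_{v'}>0$. So $o_v(\xi)-o_{v'}(\xi)$ is not identically zero.

The points $\xi=(1/l_{vv'})$ with integers $l_{vv'}\ge N$ are Zariski dense. At one of them, all these differences are nonzero. Multiplying the solution by a sufficiently divisible $m$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{p:key}}

In this section $\operatorname{char}k=0$, and we keep the notation of Section \ref{s:blowup}. For $n=2$ one can take $\fp=\fq\cap A$ and $m=1$. So we assume $c:=n-2\ge1$.

\subsection{The first surface and the numerical data}

Let $q\in E$ be the point with $\widehat\cO_{X,q}=A'$. Put
$$Z:=\Spec A'/\fq\subset X,\qquad Z_0:=Z\cap E,\qquad a:=\nu_\fq(x_1).$$
As $x_1$ is a nonzerodivisor on $Z$, the ideal sheaf $\mathcal I_Z$ restricts to the ideal sheaf $\mathcal I_{Z_0}$ on $E$. Choose $d\ge2$ so large that $\mathcal I_{Z_0}(d-1)$ is globally generated and $H^0(X,\mathcal I_Z(d))\to H^0(E,\mathcal I_{Z_0}(d))$ is surjective.

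Take general $\bar f_1,\ldots,\bar f_c\in H^0(E,\mathcal I_{Z_0}(d))$, and lift them to $f_i\in\fm^d$ with $\tilde f_i$ vanishing on $Z$. The linear system embeds $E\setminus\{q\}$. By Bertini's theorems, the hypersurfaces $\{\bar f_i=0\}$ have simple normal crossings outside $q$, and their intersection is an irreducible, generically reduced curve. This curve is a complete intersection, so it is integral.

By generality, the $c$ elements $f_i/x_1^d$ are part of a minimal system of $n-1$ generators of $\fq$. So Lemma \ref{l:multiple}, used for $\fq\subset A'$, applies to
$$\cO:=A'/(f_1/x_1^d,\ldots,f_c/x_1^d).$$

Fix an integer $r$ which is at least $4p_a+2$ for every complete intersection curve in $E$ cut out by $c$ forms of degrees $1$ or $d$. Let $W_i:=\{1,\ldots,r\}^i$ be the set of words of length $i$. We consider the graph with vertex set
$$V:=\prod_{i=1}^c\big(\{0\}\sqcup W_i\big),$$
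where $v\sim v'$ if they differ in exactly one coordinate. Put $\mathbf 0:=(0,\ldots,0)$ and $d_v:=d^{\#\{i:\,v_i=0\}}$.

For a word $\alpha$ of length $i\in\{0,\ldots,c\}$, let $\alpha|_j$ be its initial subword of length $j$, and set
$$v(\alpha):=(\alpha|_1,\ldots,\alpha|_i,0,\ldots,0)\in V.$$
We call the edges joining $v(\alpha)$ to $v(\alpha j)$ \emph{marked}, where $i<c$ and $1\le j\le r$. Define
$$\kappa_{vv'}:=\begin{cases}\max\{d_v,d_{v'}\}-\frac12&\text{if the edge is marked},\\ \max\{d_v,d_{v'}\}&\text{otherwise}.\end{cases}$$
Choose an integer
\begin{equation}\label{eq:N}
N>\max\Big\{M,\ \sum_{i=1}^c(d+r^i)\Big\},
\end{equation}
and take $l_{vv'}$, $o_v$, $\mu_{vv'}$ and $m$ from Lemma \ref{l:graph}. Finally, take $z\in\cO$ and $\nu'$ from Lemma \ref{l:multiple} for these $m$ and $M$, and put $Z':=\Spec\cO/(z)\subset X$.

\subsection{A reducible complete intersection surface}

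Put $h_{i,0}:=f_i$. We will choose elements $h_{i,\alpha}\in A$ of order one, for $\alpha\in W_i$, subject to the following condition.

\smallskip
(T) \emph{The hypersurfaces $\{\bar h_{i,\alpha}=0\}$, including those with $\alpha=0$, form a simple normal crossing divisor on $E\setminus\{q\}$, and none of the hyperplanes contains $q$.}
\smallskip

Assume (T) for the moment. Let $S_v\subset X$ be the zero scheme of $\tilde h_{1,v_1},\ldots,\tilde h_{c,v_c}$, and let $C_v:=S_v\cap E$. These equations and the equation of $E$ form a regular sequence, so $C_v$ is a Cartier divisor on $S_v$. It is an integral curve of degree $d_v$: for $v\ne\mathbf 0$ it is a smooth complete intersection. We have $\widehat\cO_{S_{\mathbf 0},q}=\cO$, and $Z'$ is a Cartier divisor on $S_{\mathbf 0}$ of degree $ma$ on $C_{\mathbf 0}$.

At most $c+1$ of the hypersurfaces pass through any point of $E$. So distinct curves $C_v,C_{v'}$ meet only if $v\sim v'$. In that case they meet transversally in $\max\{d_v,d_{v'}\}$ points, which lie on no third curve. We call these points \emph{nodes}.

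The scheme $S_v\cap S_{v'}$ is finite over $A$. It is the disjoint union of smooth curve germs $Y_P$ transversal to $E$, one for each node $P\in C_v\cap C_{v'}$. Each $Y_P$ is a Cartier divisor on both surfaces.

Suppose that for each marked edge, one of the corresponding nodes has been marked. For $P\in C_v\cap C_{v'}$, set
$$(\mu_{v,P},l_P):=\begin{cases}(\frac12\mu_{vv'},\,2l_{vv'})&\text{if $P$ is marked},\\ (\mu_{vv'},\,l_{vv'})&\text{otherwise}.\end{cases}$$
Then
\begin{equation}\label{eq:neck}
\mu_{v',P}=-\mu_{v,P}\in\mathbb Z\setminus\{0\},\qquad o_{v'}-o_v=l_P\,\mu_{v,P},\qquad l_P\ge N.
\end{equation}
Consider the Cartier divisor on $S_v$ given by
$$\Delta_v:=o_vC_v+\sum_{\text{nodes }P\in C_v}\mu_{v,P}Y_P+\delta_{v,\mathbf 0}Z'.$$

\begin{Lemma}\label{l:config}
The $h_{i,\alpha}$ and the marked nodes can be chosen so that \textup{(T)} holds and every $\Delta_v$ is the divisor of a meromorphic function $\phi_v$ on $S_v$.
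\end{Lemma}
\begin{proof}
Let $v\sim v'$ differ in the $i$-th coordinate. On $S_v$, the divisor $\sum_{P\in C_v\cap C_{v'}}Y_P$ is the zero divisor of $\tilde h_{i,v'_i}$, which is a section of $\cO(1)$ or $\cO(d)$. Also $\cO_{S_v}(C_v)=\cO_{S_v}(-1)$. Hence, for any choice satisfying (T),
\begin{equation}\label{eq:class}
\cO_{S_v}(\Delta_v)\cong\cO_{S_v}(\rho_v)\otimes\cO_{S_v}\Big(\delta_{v,\mathbf 0}Z'-\sum_{\text{marked }P\in C_v}\mu_{v,P}Y_P\Big),
\end{equation}
where the integer $\rho_v$ depends only on the numerical data. The degree of the right side on $C_v$ is
$$-d_vo_v+\sum_{v'\sim v}\kappa_{vv'}\mu_{vv'}+ma\,\delta_{v,\mathbf 0},$$
which is zero by \eqref{eq:balance}. If $v$ lies on no marked edge, then \eqref{eq:class} is a power of $\cO(1)$ of degree zero, so it is trivial.

We treat the vertices $v=v(\alpha)$ one at a time, in order of increasing length $i$ of $\alpha$, keeping (T) for the hypersurfaces chosen so far. When we reach $\alpha$, the surface $S_v$ is already defined. If $i\ge1$, so is the curve $Y_\alpha$ through the marked node of the edge joining $v(\alpha|_{i-1})$ to $v$.

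Suppose $i<c$. The undetermined part of \eqref{eq:class} consists of the $r$ curves belonging to the edges from $v$ to the $v(\alpha j)$. Their coefficients are prescribed nonzero integers, and the total degree is zero. By Lemma \ref{l:pic}, there are divisors $Y_{\alpha j}\subset S_v$ through distinct smooth points $P_{\alpha j}\in C_v$ which make the right side of \eqref{eq:class} trivial. We may take the $P_{\alpha j}$ different from $q$ and outside all previously chosen hypersurfaces other than the $c$ which define $C_v$.

For $j=1,\ldots,r$ in turn, choose a general linear form $\ell$ vanishing at $P_{\alpha j}$. Its hyperplane avoids $q$ and the other $P_{\alpha j'}$, and it is transversal to $C_v$ at $P_{\alpha j}$. Away from $P_{\alpha j}$, it is transversal to all previous strata by Bertini's theorem. So (T) is preserved. If the coordinate $x_l$ is nonzero at $P_{\alpha j}$, then $Y_{\alpha j}=\Spec k[[x_l]]$, and $\ell$ restricts to a series $\chi(x_l)$ of order at least two. Put $h_{i+1,\alpha j}:=\ell-\chi(x_l)$. Then $Y_{\alpha j}$ is the component of $S_v\cap S_{v(\alpha j)}$ through $P_{\alpha j}$, and we mark this node.

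Suppose $i=c$. Then $S_v$ is the blow-up of a smooth surface germ, and $Y_\alpha$ is the strict transform of a smooth curve on it. So $\cO_{S_v}(Y_\alpha)\cong\cO_{S_v}(1)$, and \eqref{eq:class} is again a power of $\cO(1)$ of degree zero.

Later choices do not affect the right side of \eqref{eq:class} at a vertex already treated. This proves Lemma \ref{l:config}.
\end{proof}

Put $G_i:=\prod_{\alpha\in\{0\}\sqcup W_i}h_{i,\alpha}$, which has order $d+r^i$. By (T), the complete intersection $C:=\{\bar G_1=\cdots=\bar G_c=0\}\subset E$ is the reduced curve $\bigcup_vC_v$, and it has ordinary double points at the nodes. The cohomology of complete intersections and \eqref{eq:N} give
\begin{equation}\label{eq:coh}
\begin{gathered}
\bigoplus_{j\ge0}H^0(C,\cO_C(j))=k[x_1,\ldots,x_n]/(\bar G_1,\ldots,\bar G_c),\\
H^1(C,\cO_C(j))=0\quad\text{for }j\ge N.
\end{gathered}
\end{equation}

\subsection{Patching}

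For each node $P\in C_v\cap C_{v'}$, fix a coordinate $t=t_P\in\{x_1,\ldots,x_n\}$ which is nonzero at $P\in\mathbb P^{n-1}$. Then
$$\widehat\cO_{S_v,P}=k[[u,t]],\qquad\widehat\cO_{S_{v'},P}=k[[u',t]],$$
where $u$ and $u'$ are equations of $Y_P$. Units in these rings have roots of all orders, and $\mu_{v,P}\ne0$. So we can choose $u$ and $u'$ such that
\begin{equation}\label{eq:normal}
\phi_v=t^{o_v}u^{\mu_{v,P}},\qquad\phi_{v'}=t^{o_{v'}}(u')^{-\mu_{v,P}}.
\end{equation}

Let $U_v$ be the complement of the nodes in $C_v$. It is an affine curve. Define
\begin{gather*}
\mathcal A_v:=\varprojlim_j\Gamma(U_v,\cO_{S_v}/\fm^j\cO_{S_v}),\qquad \mathcal N_P:=k[[u,u',t]]/(uu'-t^{l_P}),\\
\mathcal K_{v,P}:=k((u))[[t]],\qquad \mathcal K_{v',P}:=k((u'))[[t]].
\end{gather*}
These rings carry complete separated filtrations $F^j$. On $\mathcal A_v$, the ideal $F^j$ is the kernel of the projection to the $j$-th term. On the other rings, it is generated by $t^j$.

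Laurent expansion gives a homomorphism $\mathcal A_v\to\mathcal K_{v,P}$. The substitutions $u'=t^{l_P}/u$ and $u=t^{l_P}/u'$ give homomorphisms from $\mathcal N_P$ to $\mathcal K_{v,P}$ and to $\mathcal K_{v',P}$. Taking differences, we obtain a filtered linear map
$$\partial\colon\prod_v\mathcal A_v\times\prod_P\mathcal N_P\longrightarrow\prod_{(v,P)}\mathcal K_{v,P}.$$
Its kernel $B$ is a ring, and it is complete for the induced filtration. Expansion at $q\in U_{\mathbf 0}$ gives a homomorphism $B\to\mathcal A_{\mathbf 0}\to\cO$.

\begin{Lemma}\label{l:patch}
There is a surjective homomorphism $\iota\colon A\to B$ whose kernel is generated by $c$ elements $G'_1,\ldots,G'_c$ with initial forms $\bar G_1,\ldots,\bar G_c$. For every $f\in A$, the image of $\iota(f)$ in $\cO$ is congruent to $f$ modulo $x_1^N$.
\end{Lemma}
\begin{proof}
We have $\gr^j\mathcal A_v=\Gamma(U_v,\cO_C(j))$. Moreover $\gr^j\mathcal N_P=t^j\cdot k[[u,u']]/(uu')$ is the completed stalk of $\cO_C(j)$ at $P$. The quotient of $\gr^j(\mathcal K_{v,P}\times\mathcal K_{v',P})$ by this stalk is the local cohomology group $H^1_P(\cO_C(j))$. As $\bigsqcup_vU_v$ is affine, the local cohomology sequence gives
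$$\ker\gr^j\partial=H^0(C,\cO_C(j)),\qquad\operatorname{coker}\gr^j\partial=H^1(C,\cO_C(j)).$$
By \eqref{eq:coh} and completeness, $\partial$ maps $F^N$ onto $F^N$.

The function $x_i$ gives an element of each $F^1\mathcal A_v$. At a node $P$, its expansions $\xi(u,t)$ on $S_v$ and $\xi'(u',t)$ on $S_{v'}$ satisfy $\xi(0,t)=\xi'(0,t)$, because both are its restriction to $Y_P$. Take
$$\xi(u,t)+\xi'(u',t)-\xi(0,t)\in F^1\mathcal N_P$$
as the component at $P$. Since $l_P\ge N$, the map $\partial$ sends the resulting tuple into $F^N$. Correcting the tuple by an element of $F^N$, we obtain $x'_i\in F^1B$.

The ring $\gr B$ embeds in $\ker\gr\partial=k[x_1,\ldots,x_n]/(\bar G_1,\ldots,\bar G_c)$. As $N\ge2$, the class of $x'_i$ goes to $x_i$. So this embedding is an isomorphism. Define $\iota$ by $\iota(x_i):=x'_i$. By completeness, $\iota(\fm^j)=F^jB$ for all $j\ge0$. Hence the initial ideal of $\ker\iota$ is $(\bar G_1,\ldots,\bar G_c)$, and any elements $G'_i\in\ker\iota$ with these initial forms generate $\ker\iota$. The last assertion holds because $x'_i\equiv x_i$ modulo $x_1^N\cO$.
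\end{proof}

\subsection{The complete intersection branch}

\begin{proof}[Proof of Proposition \ref{p:key}]
The function $\phi_v$ is regular outside the curves $Y_P$, so it defines an element of $\mathcal A_v$. At a node $P$, name the two vertices so that $\mu_{v,P}>0$, and put
$$\phi_P:=t^{o_v}u^{\mu_{v,P}}\in\mathcal N_P.$$
By \eqref{eq:neck} and \eqref{eq:normal}, its images in $\mathcal K_{v,P}$ and $\mathcal K_{v',P}$ are $\phi_v$ and $\phi_{v'}$. So the $\phi_v$ and the $\phi_P$ form an element of $B$. Write this element as $\iota(g)$, and set
$$\fp:=(G'_1,\ldots,G'_c,g)\subset A.$$
This ideal has $n-1$ generators. We show that it is a branch.

Let $S'\subset X$ be the zero scheme of $\tilde G'_1,\ldots,\tilde G'_c$. Then $S'\cap E=C$, and $S'\setminus E$ is the punctured spectrum of $B$. For a closed point $P\in C$, put $\mathcal R_P:=\mathcal N_P$ if $P$ is a node, and $\mathcal R_P:=\widehat\cO_{S_v,P}$ if $P\in U_v$.

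Let $x_l$ be nonzero at $P$. Under $B\to\mathcal R_P$, the element $x'_l$ becomes a nonzerodivisor which divides every $x'_i$, and $\mathcal R_P/(x'_l)=\widehat\cO_{C,P}$. Hence $\iota$ extends, by $x_i/x_l\mapsto x'_i/x'_l$, to a local homomorphism
$$\widehat\cO_{S',P}\longrightarrow\mathcal R_P$$
which is the identity of $\widehat\cO_{C,P}$ modulo $x_l$. Both rings are complete and $x'_l$ is a nonzerodivisor, so this homomorphism is an isomorphism.

We now read off the zeros of $g$ in the rings $\mathcal R_P$.
\begin{itemize}
\item At a node, $g$ divides a power of $t$, since $uu'=t^{l_P}$.
\item At $P\in U_v\setminus\{q\}$, it is a unit times a power of the equation of $C$.
\item At $q$, it is a unit times $x_1^{o_{\mathbf 0}}z$.
\end{itemize}
Therefore the schematic closure in $S'$ of $\{g=0\}\setminus E$ meets $E$ only at $q$, and its completed local ring there is $\cO/(z)$. This closure is proper over $A$ with a finite closed fiber. So it is finite over $A$, and it equals $\Spec\cO/(z)$.

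It follows that the punctured spectrum of $A/\fp$ is the spectrum of the fraction field of $\cO/(z)$. In particular $\dim A/\fp=1$. Then $A/\fp$ is a complete intersection, so it has no embedded prime. Hence it is a domain, with the same fraction field as $\cO/(z)$.

Thus $\fp$ is a complete intersection branch, and $\nu_\fp(f)=\nu'(\iota(f))$. By Lemma \ref{l:patch},
$$\nu'(\iota(f)-f)\ge N\nu'(x_1)\ge mM.$$
Together with Lemma \ref{l:multiple}, this gives
$$\min\{\nu_\fp(f)/m,M\}=\min\{\nu'(f)/m,M\}=\min\{\nu_\fq(f),M\},$$
which completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:branch} and Theorem \ref{thm:main}}

We begin with the approximation by branches.

\begin{proof}[Proof of Theorem \ref{thm:branch}]
By Lemma \ref{l:arcs}, it is enough to show that $\nu_\fp$ lies in the closure of $\mathcal C(A)$ for every branch $\fp$. Let $\gamma$ be the parametrization of $\fp$, and put $D:=\gamma(A)$.

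\emph{Characteristic zero.} We use induction on $\dim_kk[[s]]/D$. If this number is zero, then $\fp$ is smooth, hence a complete intersection. Otherwise, change coordinates linearly so that $\nu_\fp(x_1)<\nu_\fp(x_i)$ for $i\ge2$. Then $\gamma$ extends to $A'$. We have $\gamma(A')\supsetneq D$, since the maximal ideal of $D$ is not principal. By induction, $\ord\circ\gamma$ lies in the closure of $\mathcal C(A')$.

Restriction to $A$ is continuous on the open set $\{\nu\in\mathcal V(A'):\nu(x_1)<+\infty\}$. By Proposition \ref{p:key}, it sends the elements of $\mathcal C(A')$ in this set into the closure of $\mathcal C(A)$. So $\nu_\fp$ lies in that closure.

\emph{Characteristic $p>0$.} We follow the idea of \cite{CN78} and use induction on $n$. For $n=2$, every branch is principal. Let $n\ge3$ and $A_0:=k[[x_1,\ldots,x_{n-1}]]$. We may assume $d\gamma(x_1)/ds\ne0$. By the primitive element theorem, after a linear change of $x_2,\ldots,x_n$ the ring $\gamma(A_0)$ has fraction field $k((s))$. Write $\gamma(x_n)=\gamma(\alpha)/\gamma(\beta)$ with $\alpha,\beta\in A_0$.

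By induction, $\nu_\fp|_{A_0}$ is a limit of elements $\nu=\lambda\nu_{\fp_0}$ of $\mathcal C(A_0)$. We may assume $\nu(\beta)<\nu(\alpha)$. Then $\zeta:=\alpha/\beta$ lies in the maximal ideal of the normalization $k[[\sigma]]$ of $D_0:=A_0/\fp_0$. Define
$$\nu^+(f):=\lambda\ord_\sigma f(x_1,\ldots,x_{n-1},\zeta),\qquad f\in A.$$
As $\nu\to\nu_\fp|_{A_0}$, we have $\nu^+(f)\to\nu_\fp(f)$. For $f\in A_0[x_n]$, this follows by clearing denominators. For general $f$, it follows by truncation in $x_n$, because $\nu^+(x_n)$ stays bounded away from zero.

It remains to approximate $\nu^+$. Choose a power $Q$ of $p$ with $\sigma^Qk[[\sigma]]\subset D_0$, and an integer $l>Q$ prime to $p$. The distinguished polynomial
$$x_n^Q-\zeta^Q-\sigma^l\in D_0[x_n]$$
has the root $\zeta+\sigma^{l/Q}$, so it is irreducible over $k((\sigma))$. Together with $\fp_0$, it defines a complete intersection branch $\fp_l\subset A$. Finally, $(\lambda/Q)\nu_{\fp_l}\to\nu^+$ as $l\to+\infty$.
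\end{proof}

We can now answer Question \ref{Q}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every $\nu\in\Val_R$ extends by $\fm$-adic continuity to an element of $\mathcal V(A)$. By Theorem \ref{thm:branch} and Lemma \ref{l:fg}$(2)$, every element of $\mathcal V(A)$ is a limit of multiples of valuations $w_\omega$ attached to complete intersection branches. Here we may require either that $\omega$ is integral, or that $1,\omega_1,\ldots,\omega_{n-1}$ are linearly independent over $\mathbb Q$.

Let $w$ be the restriction of $w_\omega$ to $R$. Every valuation ideal contains a power of $\fm$, so
$$\gr_wR=\gr_{w_\omega}A\cong k[\Sigma][T_1,\ldots,T_{n-1}].$$
The residue field of $w$ is the field of quotients of homogeneous elements of equal degree in this ring. If $\omega$ is integral, this field has transcendence degree $n-1$ and the value group is $\mathbb Z$. So $w$ is divisorial. In the other case the graded pieces have dimension at most one, so $w$ is rational. Its semigroup is isomorphic to $\Sigma\times\mathbb Z_{\ge0}^{n-1}$, which is finitely generated of rank $n$.
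\end{proof}

\section{Proofs of Corollary \ref{cor:rees}, Corollary \ref{cor:ideals} and Remark \ref{r:sharp}}

For a nonzero ideal $\fa\subset R$, we write $w(\fa):=\min_{f\in\fa}w(f)$. This is a continuous function of $w$, since $\fa$ is finitely generated.

\begin{proof}[Proof of Corollary \ref{cor:rees}]
The point $y$ lies over $\fm$ and has residue field $k$. So it has an affine neighborhood $\Spec R[y_1,\ldots,y_r]$ with all $y_i$ vanishing at $y$. A valuation $w\in\Val_R$ has center $y$ exactly when $w(y_i)>0$ for all $i$. This defines an open set. It is nonempty, because $\cO_{Y,y}$ is dominated by a discrete valuation ring of its fraction field.

By the proof of Theorem \ref{thm:main}, this set contains some $w_\omega|_R$ with $\omega$ integral. In the proof of Lemma \ref{l:fg} we found $l$ with $I_l^{\,j}=I_{lj}$ for all $j$. These ideals are $\fm$-primary, so the same equalities hold for their contractions to $R$. Hence $I_l\cap R$ is the required ideal.
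\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ideals}]
The inequalities
\begin{equation}\label{eq:chain}
w(\fa_0)<w(\fa_1)<\cdots<w(\fa_l)
\end{equation}
define an open neighborhood of $\nu$. By Theorem \ref{thm:main}, it contains valuations $w$ of both types. As $\nu$ is rational, each $\fa_i/\fa_{i+1}$ has length one. If $i<l$ and $f\in\fa_i\setminus\fa_{i+1}$, then $\fa_i=kf+\fa_{i+1}$, and \eqref{eq:chain} forces $w(f)=w(\fa_i)$. So the valuation ideals of $w$ begin with $\fa_0,\ldots,\fa_l$.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:sharp}]
Choose the $x_i$ in $R$, and let $\nu_0\in\mathcal V(A)$ be the order along the arc $(s^3,s^4,s^5,0,\ldots,0)$. Let $\fa_0\supsetneq\cdots\supsetneq\fa_9$ be the ideals $\{f\in R:\nu_0(f)\ge j\}$ for $j=0,3,4,\ldots,11$. Their successive quotients have length one. The open set defined by \eqref{eq:chain} is nonempty, since $\nu_0$ is a limit of valuations by the proof of Theorem \ref{thm:main}.

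Let $w$ be a finitely generated valuation in this set. As in the previous proof, two elements with the same $\nu_0$-value $j\le10$ have the same $w$-value. Hence
$$2w(x_2)=w(x_1)+w(x_3),\qquad 3w(x_1)=w(x_2)+w(x_3).$$
After rescaling, $w$ takes the values $3,4,5$ on $x_1,x_2,x_3$, and $\gr_wR$ agrees with $k[s^3,s^4,s^5]$ in degrees at most $10$.

So a minimal homogeneous presentation of $\gr_wR$ has variables $X_1,X_2,X_3$ of degrees $3,4,5$, and its other variables have degree greater than $10$. The relations
$$X_2^2-X_1X_3,\qquad X_1^3-X_2X_3,\qquad X_3^2-X_1^2X_2$$
have degrees $8,9,10$, and there is no relation of smaller degree. They are therefore part of a minimal system of generators of the ideal of relations. They generate an ideal of height two, so they are not a regular sequence. Hence $\gr_wR$ is not a complete intersection.
\end{proof}

\end{document}
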